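\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eres}{\epsilon^{\mathrm{res}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{The fastest optimal digitized Quantum Annealing of the Ising chain is smooth and adiabatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At depth $P$, the Quantum Approximate Optimization Algorithm on an Ising ring has $2^P$ optimal circuits, and numerical work indicates that one of them is a smooth annealing schedule. We compute the duration of every optimal circuit exactly and show that a single one is the fastest, with $\tau\simeq \pi P/2-(\ln P)^2/\pi$. We prove that its schedule has the scaling limit $s=\frac12+f(t/\tau)/\tau$, with $f$ smooth, and that its time steps approach $\pi/2$ with an explicit logarithmic correction. Away from the two ends of the protocol, the state follows the instantaneous Floquet ground state with a defect density $O(\ln^2\!P/P)$.
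\end{abstract}

\maketitle

{\em Introduction.---}Quantum Annealing (QA)~\cite{QA} and the Quantum Approximate Optimization Algorithm (QAOA)~\cite{FGG} use the same two Hamiltonians, one in a slow interpolation and the other in alternating pulses. Digitized QA~\cite{Barends} lies between them. Optimized QAOA angles often fall on smooth curves~\cite{Zhou}, which suggests that the variational search finds an annealing schedule by itself. Explanations have been proposed on the basis of counterdiabatic driving and of discrete adiabatic theory~\cite{smooth}. It is harder to prove that an exact optimum is smooth.

The reference example is the antiferromagnetic Ising ring. Mbeng, Fazio and Santoro~\cite{MFS,MFSlong} bounded its residual energy at depth $P$ by $\eres\ge(2P+2)^{-1}$. They found numerically that $2^P$ circuits saturate the bound, and that one of these is {\em regular}: its schedule collapses onto $s=\frac12+f(t/\tau)/\tau$, and its dynamics is digitally adiabatic. Saturation, conjectured in Ref.~\cite{FGG}, was proved in 2026 by Marwaha~\cite{Marwaha} and by Kol {\em et al.}~\cite{Kol} through quantum signal processing. The latter also traced the $2^P$ degeneracy to a choice of polynomial roots. These proofs do not distinguish among the optima, and they give no information on the shape of the angles at large $P$.

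Here we select one optimum by a physical criterion, the shortest duration, and prove that it has the scaling form and the adiabaticity seen numerically. We also obtain the duration and the time steps, both of which contain logarithms of $P$.

{\em Methods.---}Take $\hat H_z=\sum_j\hat\sigma^z_j\hat\sigma^z_{j+1}$ and $\hat H_x=-\sum_j\hat\sigma^x_j$ on a ring of even length $N\ge n$, where
\[ n\equiv 2P+2 .\]
Starting from the ground state of $\hat H_x$, layer $m=1,\dots,P$ applies $\ee^{-i\beta_m\hat H_x}\ee^{-i\gamma_m\hat H_z}$. The angles have period $\pi/2$, so we take $\gamma_m,\beta_m\in[0,\pi/2)$. As in Ref.~\cite{MFS}, with $\hbar=1$,
\begin{equation}
s_m=\frac{\gamma_m}{\gamma_m+\beta_m},\qquad t_m=\sum_{m'\le m}(\gamma_{m'}+\beta_{m'}),
\end{equation}
the duration is $\tau=t_P$, and $\eres=(\langle\hat H_z\rangle+N)/2N$.

A Jordan-Wigner transformation~\cite{Wang,MFS} splits the chain into pseudo-spins labeled by $k=\frac\pi N,\frac{3\pi}N,\dots,\frac{(N-1)\pi}N$. Denote their Pauli matrices by $X,Y,Z$, and set $\omega=(\pi-k)/2$ and $S=\ee^{i\omega Y}$. Each pseudo-spin starts in $\ket{\!\uparrow}$, and $\hat H_x$ and $\hat H_z$ act on it as $-2Z$ and $2S^{-1}ZS$. The critical mode is $\omega=0$. In terms of
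\begin{equation}\label{theta}
\vartheta_{2m-1}=\tfrac\pi2-2\gamma_m,\qquad \vartheta_{2m}=2\beta_m-\tfrac\pi2 ,
\end{equation}
layer $m$ is $\mathcal F_m=\ee^{i\vartheta_{2m}Z}S\,\ee^{i\vartheta_{2m-1}Z}S$. Following Refs.~\cite{Marwaha,Kol}, we consider
\begin{equation}\label{U}
U(\omega)=S\,\mathcal F_P\cdots\mathcal F_1=\begin{pmatrix}A&B\\-B^*&A^*\end{pmatrix},
\end{equation}
where $h^*(\omega)\equiv\overline{h(\bar\omega)}$. Both $A/\cos\omega$ and $B/\sin\omega$ are polynomials of degree at most $P$ in $y=\sin^2\omega$.

The mode ends up excited with probability $|A|^2$. For $N\ge n$, $\eres$ is therefore the sum of the squared moduli of the $n$ Fourier coefficients of $A$. Since $|A(0)|=1$, the Cauchy-Schwarz inequality gives $\eres\ge1/n$, with equality exactly when $A$ equals, up to a phase,
\begin{equation}
L(\omega)=\frac{\sin n\omega}{n\sin\omega}.
\end{equation}
This argument is Marwaha's~\cite{Marwaha}. We call such circuits {\em optimal}.

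{\em The fastest optimal circuit.---}For an optimal circuit $BB^*=1-L^2$. Apart from $y=0$, the roots of $1-L^2$ form $P$ distinct conjugate pairs $y_l,\bar y_l$, where we take $\Im y_l<0$. The function $B$ contains one root from each pair, and each choice gives one circuit~\cite{Kol} (see Supplemental Material, Sec.~A). Put $\sigma_l=+1$ if $B$ contains $y_l$, and $\sigma_l=-1$ otherwise. Define
\begin{equation}
\alpha_l=\tfrac12\Arg(1-y_l)>0 .
\end{equation}

\begin{description}
\item[Result I.] For every $P\ge1$, the optimal circuit labeled by $\sigma$ has duration
\begin{equation}\label{tau}
\tau_\sigma=\frac{\pi P}{2}-\sum_{l=1}^P\sigma_l\,\alpha_l .
\end{equation}
The circuit with all $\sigma_l=+1$ is thus the unique fastest one. For this circuit,
\begin{equation}\label{tauas}
\tau=\frac{\pi P}{2}-\frac1\pi\ln P\,\ln\frac{P}{\ln P}+O(\ln P).
\end{equation}
\end{description}

To prove Eq.~\eqref{tau}, take any $\vartheta\in(-\frac\pi2,\frac\pi2)^{2P}$, optimal or not. Let $\Theta=\sum_j(-1)^{j-1}\vartheta_j$, so that $\tau=(\pi P-\Theta)/2$. With $\Pi=(1+Y)/2$ we have $\Pi\ee^{i\vartheta Z}\Pi=\Pi\cos\vartheta$. The coefficient of $\ee^{i(n-1)\omega}$ in $U$ is then $\Pi\prod_j\cos\vartheta_j$. Hence, if $z_l$ are the roots of $B/\sin\omega$,
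\[ B=4^P\prod_j\cos\vartheta_j\;\sin\omega\prod_l(z_l-y).\]
At $\omega=\pi/2$ we have $S=iY$, which gives $B=(-1)^P\ee^{i\Theta}$. Comparing the two expressions,
\begin{equation}\label{mod}
\Theta=\sum_l\Arg(1-z_l)\pmod{2\pi}.
\end{equation}
For $y\ge1$, $\cos\omega$ is imaginary, so $BB^*=1+|A|^2$ and no $z_l$ lies in $[1,\infty)$. Both sides of Eq.~\eqref{mod} are therefore continuous in $\vartheta$. Both vanish at $\vartheta=0$, where $B=\sin(n-1)\omega$ and all $z_l\in(0,1)$. They are thus equal, which proves Eq.~\eqref{tau}. Equation~\eqref{tauas} follows by locating the roots (Sec.~A).

For $P=1$ one has $y_1=1-i/2$ and $\tau=\pi/4$, with $\gamma_1=\beta_1=\pi/8$. For $P=8$, solving for the roots by hand gives $\alpha_l\approx0.030$, $0.067$, $0.114$, $0.174$, $0.257$, $0.387$, $0.625$, $1.149$. The two shortest durations are then $9.76$ and $9.82$. The schedule shown in Fig.~1 of Ref.~\cite{MFS} has $\tau=9.76$.

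Equation~\eqref{tauas} also sharpens the law $\eres\sim\tau^{-1}$ to
\begin{equation}
\frac1{\eres}=\frac{4\tau}{\pi}+\frac4{\pi^2}\ln\tau\,\ln\frac{\tau}{\ln\tau}+O(\ln\tau).
\end{equation}
In the fit $\eres=1/(a\tau+b)$ of Ref.~\cite{MFS}, the asymptotic slope is thus $a=4/\pi$, while $b$ drifts slowly with $\tau$.

{\em The regular schedule.---}From now on we consider the fastest optimal circuit. Fix any $x_0\in(0,\frac12)$, and call layer $m$ a {\em bulk} layer if $x=m/(P+1)$ lies in $[x_0,1-x_0]$.

\begin{description}
\item[Result II.] There is a $C^\infty$ function $f\not\equiv0$ on $(0,1)$, independent of $P$, $N$ and $x_0$, with $f(1-x)=-f(x)$, such that uniformly over bulk layers
\begin{equation}\label{angles}
\begin{aligned}
\gamma_m&=\frac\pi4-\frac{\ln 4P}{4P\sin\pi x}+\frac{f(x)}{P}+o(P^{-1}),\\
\beta_m&=\frac\pi4-\frac{\ln 4P}{4P\sin\pi x}-\frac{f(x)}{P}+o(P^{-1}).
\end{aligned}
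\end{equation}
\end{description}
Every layer lasts less than $\pi$ and $x_0$ is arbitrary, so Eq.~\eqref{angles} implies $t_m/\tau=x+o(1)$. Consequently
\begin{equation}\label{collapse}
s_m=\frac12+\frac1\tau f\Big(\frac{t_m}\tau\Big)+o(\tau^{-1}),
\end{equation}
which is the collapse reported in Ref.~\cite{MFS}.

The two corrections in Eq.~\eqref{angles} have different origins. At $\gamma_m=\beta_m=\pi/4$, the self-dual point of the kicked Ising chain~\cite{Bertini}, a layer is $\ee^{2i\omega Y}$. Its quasi-energy gap closes both at $\omega=0$ and at $\omega=\pi/2$. The modes near $\omega=0$ feel the difference $\gamma_m-\beta_m$, and they determine $f$ through Eq.~\eqref{gdef}. The modes near $\omega=\pi/2$ feel the sum. They must end with an excitation amplitude of order $1/P$, and they do so by undergoing a Rosen-Zener pulse~\cite{RZ} whose detuning grows as $\ln P$. This produces the term in $1/\sin\pi x$.

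The proof (Secs.~B--D) splits $U$ at an intermediate pulse and treats the splitting as a Riemann-Hilbert problem. Such factorizations are a known tool for computing signal-processing phases~\cite{Alexis}. We analyze ours by the steepest-descent method of Deift and Zhou~\cite{DZ}, in a $\dbar$ form inspired by McLaughlin and Miller~\cite{MM}.

{\em Adiabaticity.---}Write $\mathcal F_m=\ee^{-ih_m}$, with $h_m$ traceless and $\|h_m\|\le\pi$. Let $w_m(k)$ be the probability that, after layer $m$, mode $k$ is in the upper eigenstate of $h_m$.

\begin{description}
\item[Result III.] Uniformly in $N\ge n$ and over bulk layers,
\begin{equation}\label{adiab}
\frac2N\sum_k w_m(k)=O\Big(\frac{\ln^2P}{P}\Big).
\end{equation}
After the same layers, $\langle\hat H_x\rangle/N$ and $\langle\hat H_z\rangle/N$ are $O(\ln^3\!P/P)$.
\end{description}
The proof is in Sec.~E. The first statement establishes the digital adiabaticity studied numerically in Ref.~\cite{MFSlong}. The second shows that this adiabaticity refers only to the Floquet operator. With respect to $s_m\hat H_z+(1-s_m)\hat H_x$, the state has asymptotically the energy density of infinite temperature. This agrees with the numerical finding, in a related free-fermion chain, that optimized circuits stay far from the instantaneous Hamiltonian ground state~\cite{SSY}.

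{\em Conclusions.---}On the Ising ring, asking for the best energy at given depth and then for the shortest time selects a single circuit. We have proved that this circuit is an adiabatic digitized annealing with a smooth scaling limit.

Some questions remain open. We characterize $f$ but have no closed form for it, and we have not proved that it is monotonic. Results II and III do not cover the first and last $o(P)$ layers. The matching duration and scaling form indicate that the iterative search of Ref.~\cite{MFS} finds our circuit, but we have not proved that it converges there. Finally, a target with a nonzero transverse field would require a replacement for the explicit amplitude $L$.

\begin{widetext}
\section{Supplemental Material}

Section A completes the proof of Result I. Sections B--D prove Result II, and Sec.~E proves Result III. We write $\ell=\ln n$ and $u=n\omega$. Implied constants depend only on $x_0$, and $n$ is large wherever an estimate is made.

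\subsection{A. Optimal circuits and their roots}

{\em Classification.} The function $1-L^2$ is a polynomial of degree $2P+1$ in $y$. Its only real root is a simple one at $y=0$. Indeed, $|L|<1$ for $0<y\le1$, $L^2>1$ for $y<0$, and $L^2\le0$ for $y\ge1$. The other roots are also simple, because $L$ is proportional to a Chebyshev polynomial in $\cos\omega$, whose critical points are real. Thus $BB^*=1-L^2$ has $2^P$ solutions, up to a phase.

We use Theorem 3 of Ref.~\cite{GSLW} in the following form. If $A/\cos\omega$ and $B/\sin\omega$ are polynomials of degree at most $P$ in $y$, and $AA^*+BB^*=1$, then the matrix in Eq.~\eqref{U} equals $\ee^{i\varphi Z}U\ee^{i\varphi'Z}$ for some angles $\vartheta_j,\varphi,\varphi'$. The outer factors change only the phases of $A$ and $B$. Every root choice is therefore realized by a circuit.

Uniqueness follows by removing one layer at a time~\cite{Haah}. Since $L$ has full degree, all $\cos\vartheta_j\neq0$. If $U'=\ee^{i\varphi Z}U\ee^{i\varphi'Z}$ for two optimal circuits, their top coefficients, both multiples of $\Pi$, force $U'=\pm U$. The top coefficient of $US^{-1}$ is a nonzero multiple of $\Pi\ee^{i\vartheta_1Z}$. This fixes $\vartheta_1$ modulo $\pi$, and one iterates.

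Reversing and negating the sequence $\vartheta_j$ turns $U$ into $ZU^\dagger Z$ on the real axis, that is, $(A,B)$ into $(A^*,B)$. By uniqueness, every optimal circuit satisfies $\vartheta_{n-1-j}=-\vartheta_j$, or $\gamma_m=\beta_{P+1-m}$, as observed numerically in Ref.~\cite{Wang}. Hence $A(0)=\ee^{i\sum_j\vartheta_j}=1$ and $A=L$ exactly.

{\em Location of the roots.} Write $y_l=\sin^2\omega_l$ with $\omega_l=\xi-i\eta$, $0<\xi<\pi/2$, $\eta>0$. Then $\alpha_l=\arctan(\tan\xi\tanh\eta)$. From $\sin n\omega_l=\pm n\sin\omega_l$ we get $\sinh n\eta\le n\cosh\eta$, so $n\eta\le\ell+O(1)$. The roots with $\xi\le\pi/4$ therefore contribute $O(\ell)$ to $\sum_l\alpha_l$.

For the others, put $\mu(\omega)=\operatorname{arccosh}(n\sin\omega)$, so that $1-L^2=\cos(n\omega+i\mu)\cos(n\omega-i\mu)/\cosh^2\mu$. The roots below the real axis solve
\[ \omega=\frac\pi2-\frac{\pi(d+\frac12)}{n}-\frac{i\mu(\omega)}{n},\qquad d=0,1,\dots \]
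For $|\Re\omega-\pi/2|\le1$ and $|\Im\omega|\le2\ell/n$ we have $\mu=\ell+O(1)$, $\Im\mu=O(\ell/n)$ and $\mu'=O(1)$. The right-hand side is then a contraction, and there is exactly one root for each $d\le n/4+O(1)$. Therefore
\[ \sum_l\alpha_l=\sum_{0\le d\le n/4}\arctan\frac{\ell+O(1)}{\pi(d+\frac12)}+O(\ell)=\frac\ell\pi\ln\frac n\ell+O(\ell),\]
which is Eq.~\eqref{tauas}.

\subsection{B. A Riemann-Hilbert problem for the intermediate states}

{\em Factorization of $U$.} Let $\Sigma=\{0\le\Re\omega\le\pi/2,\ |u|\ge2\}$. On this simply connected set $\nu=n\sin\omega$ obeys $|\nu|\ge2|u|/\pi>1$. Define
\[ \delta=\arcsin\frac1\nu,\qquad r=\tan\frac\delta2,\qquad q=\ee^{2in\omega},\qquad
p=\cos n\omega-i\cos\delta\,\sin n\omega=\ee^{-in\omega}\,\frac{1+r^2q}{1+r^2}. \]
Then $|r|<1$ and $pp^*=1-L^2=BB^*$. All zeros of $p$ have $\Im\omega<0$. For the fastest circuit, the same holds for the zeros of $B$ in $\Sigma$. This is the only property of that circuit which we use. It implies that $B$ and $p$ have the same zeros in $\Sigma$, so $B=\ee^{i\chi}p$ with $\chi$ analytic on $\Sigma$ and real on the real axis. Since $L=\sin\delta\sin n\omega$, multiplying out gives
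\begin{equation}\label{fact}
U=\ee^{i\chi Z/2}\;iY\,\ee^{-i\delta X/2}\,\ee^{in\omega Z}\,\ee^{i\delta X/2}\;\ee^{-i\chi Z/2}.
\end{equation}

Fix a pulse $j$. Put $t=j+\frac12$ and $x=t/n$, and assume $x\in[x_0,1-x_0]$. Split $U=V_jW_j$, where $W_j=S\ee^{i\vartheta_{j-1}Z}S\cdots\ee^{i\vartheta_1Z}S$. Let
\[ G=\frac{\ee^{i\pi/4}}{\sqrt2}\begin{pmatrix}1&1\\ i&-i\end{pmatrix},\qquad\text{so that}\quad \det G=1,\quad YG=GZ,\quad ZG=GX .\]
On $\Sigma$ we define a matrix of unit determinant, with two expressions that agree by Eq.~\eqref{fact}:
\begin{equation}\label{E}
E(\omega)=G^{-1}W_j\,\ee^{i\chi Z/2}\ee^{-i\delta X/2}\ee^{-it\omega Z}
=G^{-1}V_j^{-1}\,\ee^{i\chi Z/2}\,iY\,\ee^{-i\delta X/2}\ee^{i(n-t)\omega Z}.
\end{equation}
It is unitary for real $\omega$, so $E(\bar\omega)^\dagger=E(\omega)^{-1}$. We extend it by $E(-\omega)=XE(\omega)X$ and $E(\omega+\pi)=E(\omega)$ to the cylinder $\mathbb C/\pi\mathbb Z$, with the disc $|u|<2$ removed.

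{\em Behavior at infinity.} Let $\Im\omega\to+\infty$ at fixed $n$. Then $\delta$ and $\ee^{i\chi}$ are asymptotic to nonzero multiples of $\ee^{i\omega}$. Moreover, $W_j$ is asymptotic to a multiple of $\ee^{-ij\omega}(1-\Pi)$, and $V_j^{-1}$ to a multiple of $\ee^{-i(n-1-j)\omega}\ee^{-i\vartheta_jZ}\Pi$. Use the first expression in Eq.~\eqref{E} for the second column of $E$, and the second expression for the first column. Both columns converge, and
\begin{equation}\label{inf}
E(+i\infty)=\begin{pmatrix}d_j&0\\-i\,d_j\tan\vartheta_j&1/d_j\end{pmatrix}
\end{equation}
for some $d_j\neq0$. By reflection, $E$ is also bounded as $\Im\omega\to-\infty$.

{\em Jumps.} On the lines $\Re\omega=0$ and $\Re\omega=\pi/2$, the boundary value from outside $\Sigma$ is $XE(\bar\omega)X$. We write it as $E(\omega)J(\omega)$. On these lines $|B|=|B^*|$, so
\[ \kappa\equiv\ee^{i[\chi(\bar\omega)-\chi(\omega)]/2}=\ee^{\Im\chi}=|p/p^*|^{1/2}.\]
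Insert $W_j(-\omega)=ZW_j(\omega)Z$ and $W_j(\pi-\omega)=(-1)^jZW_j(\omega)Z$ in Eq.~\eqref{E}. This gives
\[ J=\ee^{it\omega Z}\ee^{i\delta X/2}\,\Lambda\,\ee^{i\delta X/2}X\,\ee^{-it\omega Z},\]
with $\Lambda=\mathrm{diag}(\kappa,-1/\kappa)$ on $\Re\omega=0$ and $\Lambda=-i\,\mathrm{diag}(\kappa,1/\kappa)$ on $\Re\omega=\pi/2$.

Let $\Delta$ be the positive root of
\[ \Delta^2=(1+r^2q)(1+q/r^2)=(1+q)^2+(r^{-1}-r)^2q .\]
This quantity equals $4q\nu^2(1-L^2)$, which is positive on both lines. On the positive imaginary axis $r=-i|r|$, and on $\Re\omega=\pi/2$ we have $r>0$. In both cases $\kappa=(1+r^2q)/(|r|\Delta)$ and $\Lambda=-i\,\mathrm{diag}(1+r^2q,\,r^2+q)/(r\Delta)$. Hence
\begin{equation}\label{J}
J=\frac1\Delta\begin{pmatrix}1+q&-i(r^{-1}-r)\,\ee^{2it\omega}\\-i(r^{-1}-r)\,\ee^{2i(n-t)\omega}&1+q\end{pmatrix}.
\end{equation}
On the negative imaginary axis, $J(\omega)=XJ(-\omega)^{-1}X$.

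Take $R$ large. Consider the bands of half-width $1/n$ around the two lines, outside the discs $|u|<R$ and $|\omega-\pi/2|<1/8$. Since $|r^{-1}-r|=O(|\nu|)$, the jump extends analytically to these bands, and there
\begin{equation}\label{Jsmall}
J=I+O(\ee^{-x_0|\Im u|}).
\end{equation}
In particular, the limits $E(\pm i\infty)$ are the same in both strips, and $E(-i\infty)=XE(+i\infty)X$.

\subsection{C. The two special modes}

{\em Near $\omega=0$.} Put $c_n=\chi(2/n)$. We claim that $\chi(u/n)-c_n$ converges locally uniformly on $\{\Re u\ge0,\ |u|\ge2\}$ to a function $\chi_\infty(u)$.

The entire functions $\ee^{-ic_n}B(u/n)$ are odd and bounded by $\ee^{|\Im u|}$, so they form a normal family. Any limit $B_\infty$ satisfies $B_\infty B_\infty^*=1-\sin^2u/u^2$. By Hurwitz's theorem, it has no zeros in the open first and third quadrants. These two facts determine all its zeros. By Hadamard's theorem, two limits then differ by a factor $\ee^{a+bu}$. Parity gives $b=0$, and the normalization at $u=2$ gives $\ee^a=1$. The whole sequence therefore converges. So does $p(u/n)$, to a function with the same zeros. The ratio thus converges to a function without zeros, and the claim follows.

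Since $\|W_j(u/n)\|\le\ee^{x|\Im u|}$, Eq.~\eqref{E} now gives, for each fixed $R$,
\begin{equation}\label{apriori}
\|E\|\le C_R\qquad\text{for } R\le|u|\le2R .
\end{equation}

{\em Near $\omega=\pi/2$.} Here we construct an explicit matrix with the jump \eqref{J}. For parameters $v,\lambda$, and with $\zeta_\pm=(1\pm i\cot\pi x)/2$, set
\[ a_\pm={}_2F_1(i\lambda,-i\lambda;v+\tfrac12;\zeta_\pm),\qquad
b_\pm=\frac{\lambda\,{}_2F_1(1+i\lambda,1-i\lambda;v+\frac32;\zeta_\pm)}{(2v+1)\sin\pi x}.\]
The hypergeometric equation is equivalent to
\begin{equation}\label{RZ}
\partial_xa_\pm=\mp\frac{i\pi\lambda}{\sin\pi x}\,b_\pm,\qquad
\partial_xb_\pm=\pm2i\pi v\,b_\pm\mp\frac{i\pi\lambda}{\sin\pi x}\,a_\pm .
\end{equation}
Thus $D=a_+a_-+b_+b_-$ is independent of $x$. Define
\[ \Phi(v)=D^{-1/2}\begin{pmatrix}a_+&-b_-\\ b_+&a_-\end{pmatrix}.\]
Both $\Phi(v)\ee^{-i\pi vxZ}$ and $X\Phi(-v)X\ee^{-i\pi vxZ}$ solve $\partial_x\Psi=-i\pi(vZ+\lambda X/\sin\pi x)\Psi$. This is the Rosen-Zener problem after a change of time variable.

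The two solutions differ by a constant matrix, which we evaluate at $x=\frac12-is$, $s\to\infty$. In this limit $\zeta_+\sim\ee^{-2\pi s}$. For $|\Re v|<\frac12$, the limits of ${}_2F_1$ at unit argument~\cite{DLMF} give
\[ a_+\to1,\qquad b_+=O(\ee^{-\pi s}),\qquad a_-\to D=\frac{\Gamma(v+\frac12)^2}{\Gamma(v+\frac12+i\lambda)\Gamma(v+\frac12-i\lambda)},\qquad \ee^{2\pi vs}b_-\to\frac{\sinh\pi\lambda}{\cos\pi v}.\]
The reflection formula gives $D(v)D(-v)=1+\sinh^2\pi\lambda/\cos^2\pi v$. For imaginary $v$ and real $\lambda$ we obtain
\begin{equation}\label{conn}
\Phi(v)^{-1}X\Phi(-v)X=\frac1{\sqrt{\cos^2\pi v+\sinh^2\pi\lambda}}
\begin{pmatrix}\cos\pi v&\ee^{i\pi v(1-2x)}\sinh\pi\lambda\\-\ee^{-i\pi v(1-2x)}\sinh\pi\lambda&\cos\pi v\end{pmatrix}.
\end{equation}

In the disc $\mathcal D=\{|\omega-\pi/2|\le1/4\}$, we now let both parameters depend on $\omega$:
\[ v=\frac n\pi\Big(\frac\pi2-\omega\Big),\qquad \lambda=\frac{\mu(\omega)}\pi .\]
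Here $\lambda=\ell/\pi+O(1)$ and $|\Im\lambda|<\frac12$. Hence $D$ is analytic and nonzero for $\Re v\ge0$, and we take $D^{1/2}>0$ for real $\omega$. Define $F(\omega)=Z^j\Phi(v)Z^j$ for $\Re v\ge0$, and extend it by $F(\pi-\omega)=XF(\omega)X$. We have
\[ r^{-1}-r=2\sinh\pi\lambda,\qquad q=\ee^{-2i\pi v},\qquad \ee^{2it\omega}=i(-1)^j\ee^{-2i\pi vx}.\]
With these substitutions, Eq.~\eqref{conn} conjugated by $Z^j$ is exactly Eq.~\eqref{J}. Therefore {\em $EF^{-1}$ is analytic throughout $\mathcal D$}.

We also need $F$ at large $v$, uniformly in $\lambda$. Integrate Eq.~\eqref{RZ} along the ray $x'=x-is\,\ee^{-i(\arg v)/2}$, $s\ge0$:
\[ b_+(x)=-i\pi\lambda\int_\infty^x\frac{\ee^{2i\pi v(x-x')}a_+(x')}{\sin\pi x'}\,dx',\qquad
a_+(x)=1-i\pi\lambda\int_\infty^x\frac{b_+(x')}{\sin\pi x'}\,dx' .\]
The same equations hold from any starting point on the ray. Along it, $1/\sin\pi x'=O(\ee^{-s})$, and the exponential kernel decays at a rate at least $\sqrt2\pi|v|$. Hence $b_+=O(\ell/|v|)\sup|a_+|$ and $a_+-1=O(\ell^2/|v|)\sup|a_+|$. If $|v|\ge C\ell^2$ with $C$ large, it follows that $\sup|a_+|\le2$. One integration by parts then gives $b_+=\lambda/(2v\sin\pi x)+O(\ell^3/|v|^2)$. The same estimates hold for $a_-,b_-$, using the reflected ray. In both halves of $\mathcal D$, for $|v|\ge C\ell^2$,
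\begin{equation}\label{Fas}
F=I+O\Big(\frac{\ell^2}{|v|}\Big),\qquad
F_{21}=-\frac{(-1)^j\,\mu(\omega)}{2n\,(\omega-\pi/2)\sin\pi x}+O\Big(\frac{\ell^3}{|v|^2}\Big).
\end{equation}

\subsection{D. Asymptotics of the angles}

{\em Gluing.} In the bands of Eq.~\eqref{Jsmall}, $E$ has two analytic branches. One is $E^{\rm in}$, continued from $\Sigma$, and the other is $E^{\rm out}=E^{\rm in}J$. Let $\rho$ be a smooth function of $\Re\omega$, equal to $1$ in $\Sigma$ and to $0$ in its mirror image, except inside the bands, where it varies with a fixed profile in $\Re u$. Put $\tilde E=\rho E^{\rm in}+(1-\rho)E^{\rm out}$ in the bands, and $\tilde E=E$ elsewhere.

Choose two further smooth cutoffs. The first, $\rho_0(u)$, equals $1$ for $|u|\le R$ and $0$ for $|u|\ge2R$. The second, $\rho_1(\omega)$, equals $1$ for $|\omega-\pi/2|\le1/8$ and $0$ outside $\mathcal D$. The function
\[ T=\rho_1EF^{-1}+(1-\rho_0-\rho_1)\tilde E \]
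is smooth and bounded on the whole cylinder, and
\begin{equation}\label{dbar}
\dbar T=-(\dbar\rho_0)\tilde E+(1-\rho_0-\rho_1)(\dbar\rho)\,E^{\rm in}(I-J)+(\dbar\rho_1)(EF^{-1}-\tilde E).
\end{equation}
The Cauchy-Pompeiu formula and Liouville's theorem give, for a constant matrix $K$,
\begin{equation}\label{CP}
T(\omega)=K+\frac1\pi\iint\cot(\omega-\omega')\,\dbar T(\omega')\,d^2\omega' .
\end{equation}

{\em Uniform bound.} Let $M$ be the supremum of $\|E\|$ outside the discs $|u|<R$ and $|\omega-\pi/2|<1/8$. It is finite by Sec.~B. Take $|\Re\omega|\le\pi/2$ and put $\varepsilon(\omega)=(1+|u|)^{-1}+n^{-1}$. By Eqs.~\eqref{apriori}, \eqref{Jsmall} and \eqref{Fas}, the three terms of Eq.~\eqref{dbar} contribute to the integral in Eq.~\eqref{CP} at most
\[ C_R\,\varepsilon(\omega),\qquad CM\ee^{-x_0R/2}\,\varepsilon(\omega),\qquad CM\ell^2/n, \]
where $C$ does not depend on $R$.

At $\omega=\pi/4$ the matrix $T=E$ is unitary, so $\|K\|\le1+o(1)(1+M)$. On the set that defines $M$, either Eq.~\eqref{apriori} applies or $\|E\|\le2\|T\|$. Fixing $R$ large, we get $M\le C_R'+M/2$ for large $n$. Thus $M=O(1)$.

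It follows that $E(\pm i\infty)=K+O(\ell^2/n)$. By Eq.~\eqref{inf} and $E(-i\infty)=XE(+i\infty)X$, the matrix $K$ is scalar up to $O(\ell^2/n)$. Since $\det E=1$, we find $K=\pm I+O(\ell^2/n)$ and $\vartheta_j=O(\ell^2/n)$. The recursion $E_{j+1}=\ee^{i\omega Z}\ee^{i\vartheta_jX}E_j\ee^{-i\omega Z}$, taken at $\omega=\pi/4$, shows that the sign is the same for all bulk $j$. We make it positive by adding $2\pi$ to $\chi$ if needed. We have proved
\begin{equation}\label{main}
E=I+O\big(|u|^{-1}+\ell^2/n\big)\quad\text{outside the two discs},\qquad EF^{-1}=I+O(\ell^2/n)\quad\text{in }\mathcal D,
\end{equation}
where the second estimate uses the maximum principle.

{\em The limit at $\omega=0$.} Take any sequence with $n\to\infty$ and $t/n\to x\in(0,1)$. The entire functions $\mathcal W_j(u)=G^{-1}W_j(u/n)\ee^{ic_nZ/2}$ form a normal family. Any limit $\mathcal W$ has unit determinant and obeys $\mathcal W(-u)=X\mathcal W(u)Z$. By Sec.~C and Eq.~\eqref{main}, it also obeys
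\begin{equation}\label{Einf}
E_\infty(x;u)\equiv\mathcal W(u)\,\ee^{i\chi_\infty(u)Z/2}\,\ee^{-i\arcsin(1/u)X/2}\,\ee^{-iuxZ}=I+O(1/|u|),\qquad \Re u\ge0 .
\end{equation}
For two such limits, $\mathcal W\,\mathcal W'^{-1}$ is entire and tends to $I$ in both half-planes, so $\mathcal W=\mathcal W'$. These conditions therefore define a unique function $\mathcal W(x;u)$, and the whole sequence converges to it.

{\em Extraction of $\vartheta_j$.} Subtract Eq.~\eqref{CP} at $-i\infty$ from Eq.~\eqref{CP} at $+i\infty$, and use Eq.~\eqref{inf}:
\begin{equation}\label{tan}
d_j\tan\vartheta_j=\frac2\pi\iint(\dbar T)_{21}\,d^2\omega,\qquad d_j=1+O(\ell^2/n).
\end{equation}
There are three contributions.

(i) The band around $\Re\omega=\pi/2$ gives an exponentially small amount.

(ii) In the last term of Eq.~\eqref{dbar}, $(EF^{-1}-\tilde E)_{21}=-F_{21}+O(\ell^4/n^2)$. We insert Eq.~\eqref{Fas} and use
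\[ \iint(\dbar\rho_1)\,\frac{\mu(\omega)}{\omega-\pi/2}\,d^2\omega=-\pi\mu(\pi/2).\]
Since $\mu(\pi/2)=\ln2n+O(n^{-2})$, the contribution is $(-1)^{j-1}\ln(2n)/(n\sin\pi x)+O(\ell^4/n^2)$.

(iii) In the remaining terms we change variable to $u$. By Eq.~\eqref{Jsmall} and dominated convergence they give $[g(x)+o(1)]/n$, where
\begin{equation}\label{gdef}
g(x)\equiv-4f(x)=\frac2\pi\iint(\dbar_uT_\infty)_{21}\,d^2u=2\lim_{u\to+\infty}u\,[E_\infty(x;u)]_{21}.
\end{equation}
Here $T_\infty$ is the limit of $T(u/n)$. The last equality is the Cauchy-Pompeiu formula for $T_\infty-I$, and it shows that $g$ does not depend on the cutoffs.

The convergence holds along every sequence with $t/n\to x$. It is therefore uniform in the bulk, and $g$ is continuous. Altogether,
\begin{equation}\label{thetaas}
\vartheta_j=\frac1n\Big[g(x)+(-1)^{j-1}\frac{\ln2n}{\sin\pi x}\Big]+o(n^{-1}).
\end{equation}
With Eq.~\eqref{theta}, this is Eq.~\eqref{angles}.

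{\em Properties of $f$.} The function $g$ is real because the angles are real. It is odd about $x=\frac12$ because $\vartheta_{n-1-j}=-\vartheta_j$.

Apply the recursion $\mathcal W_{j+1}=\ee^{iuZ/n}\ee^{i\vartheta_jX}\mathcal W_j$ twice. The alternating terms of Eq.~\eqref{thetaas} cancel up to $o(1/n)$, and in the limit
\[ \partial_x\mathcal W=i\,[\,uZ+g(x)X\,]\,\mathcal W .\]
If $g\in C^k$, then $E_\infty$ is $C^{k+1}$ in $x$, with derivatives that grow at most polynomially in $u$. In the integral of Eq.~\eqref{gdef}, $E_\infty$ multiplies kernels that are smooth in $x$ and decay exponentially in $u$, together with all their $x$-derivatives. Hence $g\in C^{k+1}$, and by induction $g\in C^\infty$.

Suppose finally that $g\equiv0$. Then $\mathcal K(u)=\ee^{-iuxZ}\mathcal W(x;u)$ is independent of $x$, and it is bounded by $\ee^{2x|\Im u|}$ for every $x>0$. It is therefore a constant unitary matrix. The symmetry $\mathcal K=X\mathcal KZ$ forces all its entries to have modulus $1/\sqrt2$. This contradicts Eq.~\eqref{Einf} for real $u\to\infty$, and completes the proof of Result II.

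\subsection{E. Digital adiabaticity}

For real $\omega\in(0,\pi/2)$, set
\[ e(\omega)=\min\Big\{1,\ \frac1{n\omega}+\frac{\ell^2}{n(\pi/2-\omega)}\Big\},\]
and let $\ket{+}=G\ket{\!\uparrow}$ be the eigenvector of $Y$ with eigenvalue $1$. We compare both the evolved state and the Floquet ground state with $\ket{+}$. The estimates are trivial unless $e(\omega)$ is small, so we assume that it is.

After a bulk layer $m$ the state is $\ee^{i\vartheta_{2m}Z}W_{2m}\ket{\!\uparrow}$. By Eq.~\eqref{E},
\[ W_j=GE\,\ee^{it\omega Z}\ee^{i\delta X/2}\ee^{-i\chi Z/2}.\]
Here $\chi$ is real, $\delta=O(1/n\omega)$, and $E=I+O(e)$ by Eqs.~\eqref{Fas} and \eqref{main}. Up to a phase, the state is therefore $\ket{+}+O(e)$.

By Eq.~\eqref{thetaas}, $\vartheta_j=O(\ell/n)$ and $\vartheta_{2m}+\vartheta_{2m-1}=O(1/n)$. Hence
\[ \mathcal F_m=\ee^{i(\vartheta_{2m}+\vartheta_{2m-1})Z}\,\big(\ee^{-i\vartheta_{2m-1}Z}S\,\ee^{i\vartheta_{2m-1}Z}\big)\,S=\cos2\omega+iY\sin2\omega+O\Big(\frac{1+\omega\ell}{n}\Big).\]
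The error divided by $\sin2\omega$ is $O(e)$. The rotation axis of $\mathcal F_m$ is thus within $O(e)$ of the $Y$ axis, and the lower eigenstate of $h_m$ is also $\ket{+}+O(e)$.

We conclude that $w_m(k)=O(e^2)$ and $\langle X\rangle,\langle Z\rangle=O(e)$. The allowed values of $\omega$ have spacing $\pi/N\le\pi/n$. Averaged over them, $e^2$ is $O(\ell^2/n)$ and $e$ is $O(\ell^3/n)$. Since $\hat H_x$ and $\hat H_z$ involve only $X$ and $Z$, this proves Result III.
\end{widetext}

\end{document}
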